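\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A short proof of uniqueness and stability for\\ damped photoacoustic tomography with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Palacios states that, under a visibility condition, the initial state of a damped wave is determined with Lipschitz stability by its trace on part of the boundary. We give a short proof, for transparent and for partially reflecting boundaries, without geometric optics or Fourier integral operators. The printed statement needs a correction: it is false when arbitrary Cauchy data are combined with rays followed in either direction. We prove both natural repairs, one for arbitrary data and forward rays, the other for photoacoustic data and the printed condition. The second is not reached by the original argument. It rests on a first-arrival principle, which also gives uniqueness in the optimal time.
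\end{abstract}

\section{Introduction}

In photoacoustic tomography a light pulse creates a pressure distribution in a body $\Omega$. One tries to recover it from the sound recorded on a set $\Gamma\subset\partial\Omega$ during a time $T$. We consider attenuating media, modeled by
\[
\square_a=\partial_t^2+a(x)\partial_t-c^2(x)\Delta
\]
with smooth coefficients. For $a=0$, Stefanov and Uhlmann \cite{SU} found essentially sharp conditions for uniqueness and for stability. Their uniqueness proof builds on \cite{FPR} and uses the following theorem of Tataru \cite{T}. We write $\dist_\cO$ for the infimum of the lengths, in the metric $c^{-2}dx^2$, of paths in a domain $\cO$, and omit the subscript when $\cO=\RR^n$.

\begin{theorem}[Tataru]\label{thm:T}
Let $v\in H^1_{loc}((t_1,t_2)\times\cO)$ solve $\square_av=0$ and vanish near $(t_1,t_2)\times\{x_0\}$. Then $v=0$ where
\[
t_1+\dist_\cO(x_0,x)<t<t_2-\dist_\cO(x_0,x).
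\]
\end{theorem}

For this global form see \cite[Theorem 4]{SU} and, with first order terms, \cite[\S6]{LL}. To reach the initial state with it, one needs the wave to vanish at negative times as well. When $a=0$ this is arranged by reflection in time. With damping, the reflection produces a coefficient that jumps at $t=0$, and Theorem \ref{thm:T} does not apply to the reflected wave. Accordingly, Homan \cite{H} and Haltmeier and Nguyen \cite{HN} left injectivity with partial data as a hypothesis. Acosta and Palacios \cite{AP}, following \cite{SU2}, proved uniqueness in the presence of a convex foliation. Foliations are also assumed in recent work on other attenuation laws \cite{AP2,PR}.

The main theorem of Palacios \cite[Theorem 2]{Pa} asserts injectivity and stability under a visibility condition alone. Its proof builds parametrices for the incident, reflected and back-propagated waves, and composes them by Egorov's theorem into an elliptic operator. It then follows Bardos, Lebeau and Rauch \cite{BLR}, using estimates at two Sobolev levels and elliptic unique continuation.

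Our purpose is to prove that theorem more simply, after correcting its statement. All the parametrices are replaced by one energy inequality for a first order equation (Lemma \ref{lem:cross}). The same inequality handles the interior, the reflections, the observation surface and the initial surface. The tools in this step are classical: the factorization comes from the theory of reflection of singularities \cite{Tay}, \cite[\S24.2]{Ho}, and defect measures \cite{G} are used as in \cite{BG}. For arbitrary Cauchy data we keep the eigenfunction argument of \cite{BLR}, but apply it to time translates, so that no higher regularity is needed. This case uses no unique continuation theorem.

For photoacoustic data the new step is Proposition \ref{prop:first}. Like \cite{SU2,AP}, it combines Theorem \ref{thm:T} with continuation across a pseudoconvex surface near $t=0$, but it takes them in the opposite order. Applied first, Theorem \ref{thm:T} confines the reflected wave to a wedge. At the edge of a wedge a pseudoconvex surface is always available, as observed by Ionescu and Klainerman \cite{IK} and Lerner \cite{Le}. No foliation is then required.

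\section{Inverse problem and main result}\label{sec:IP}

We keep the setting of \cite{Pa}. The domain $\Omega\subset\RR^n$ is smooth, the speed $c\ge c_0>0$ is smooth and equals $1$ outside $\Omega$, and $0\le a\in C_0^\infty(\Omega)$. Given $\ff=(f_1,f_2)$, let $u$ solve
\begin{equation}\label{PAT}
\square_au=0\quad\text{in }(0,T)\times U,\qquad (u,u_t)|_{t=0}=\ff .
\end{equation}
There are two geometries.
\begin{itemize}
\item \emph{Transparent boundary:} $\Omega$ is bounded, $U=\RR^n$, and $\Gamma\subset\partial\Omega$ is relatively open.
\item \emph{Partially reflecting boundary:} $U=\Omega$ is unbounded and $\partial_\nu u+\lambda u_t=0$ on $\partial\Omega$, where $0\le\lambda\in C_0^\infty(\partial\Omega)$ and $\Gamma=\{\lambda>0\}$.
\end{itemize}
In both, $\Gamma$ is strictly convex for $c^{-2}dx^2$, so a geodesic tangent to $\Gamma$ lies outside $\overline\Omega$ just before and just after the contact. The sources belong to $\cH(\Omega_0)=H^1_0(\Omega_0)\times L^2(\Omega_0)$, where $\Omega_0\Subset\Omega$ is smooth. In the transparent geometry we also allow $\Omega_0=\Omega$. The observation is $\Lambda_a\ff=u|_{(0,T)\times\Gamma}$, and the estimate in question is
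\begin{equation}\label{stab}
\|\ff\|_{\cH(\Omega_0)}\le C\|\Lambda_a\ff\|_{H^1((0,T)\times\Gamma)},
\end{equation}
the right side being infinite if the trace is not in $H^1$. The \emph{photoacoustic sources} are those of the form $\ff=(f,-af)$.

A \emph{ray} is a unit speed geodesic $\gamma(t)$, $t\ge0$, with $\gamma(0)\in\overline\Omega_0$. In the reflecting geometry it is a broken geodesic. As usual, and as in the parametrix of \cite{Pa}, this means that its reflections are isolated and transversal; glancing rays are not continued. Two rays are \emph{opposite} if they start at the same point with opposite velocities.

\begin{definition}
A ray is \emph{seen} if it meets $\Gamma$ at a time $0<t<T$, or if it starts on $\Gamma$ and leaves $\overline\Omega$ at once. (The latter can happen only when $\Omega_0=\Omega$.) The \emph{visibility condition} holds if, of any two opposite rays, at least one is seen. The \emph{forward visibility condition} holds if every ray is seen.
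\end{definition}

The first condition is that of \cite[Definitions 1 and 2]{Pa}, which ask for $\gamma(t)\in\Gamma$ with $|t|<T$. The second is the geometric control condition of \cite{BLR} for rays from $\overline\Omega_0$. In \cite{Pa} the two are identified, and injectivity and \eqref{stab} are asserted on all of $\cH(\Omega_0)$ under the first. That assertion is false.

\begin{example}\label{ex:1}
Let $n=3$, $c=1$, $a=0$, $\Omega=B(0,1)$, $\Omega_0=B(0,1/2)$, $\Gamma=\partial\Omega$ and $T=5/4$. Chords have length at most $2$, so the visibility condition holds. For $0\ne F\in C_0^\infty((1/4,1/2))$, the smooth wave
\[
u(t,x)=\frac{F(t+|x|)-F(t-|x|)}{|x|}
\]
has nonzero Cauchy data supported in $\Omega_0$. It vanishes on $(0,T)\times\Gamma$.
\end{example}

One must therefore restrict the sources or follow the rays forward, and we treat both options. In the transparent geometry we also make a tacit hypothesis explicit:
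\begin{equation}\label{N}
\text{no ray meets $\Gamma$ at a time $t<T$ after having been outside $\overline\Omega$.}
\end{equation}
This is automatic for convex $\Omega$, because rays are straight outside $\Omega$. The proof in \cite{Pa} relies on a theorem of Homan \cite[\S4]{H} that assumes $\Omega$ strictly convex. Section \ref{sec:ex} shows that \eqref{N} cannot be dropped.

\begin{theorem}\label{thm:main}
Consider either geometry. In the transparent one assume \eqref{N}, and allow $\Omega_0=\Omega$.
\begin{enumerate}
\item[(a)] Under the visibility condition,
\[
\|\ff\|_{\cH(\Omega_0)}\le C\big(\|\Lambda_a\ff\|_{H^1((0,T)\times\Gamma)}+\|f_2+af_1\|_{L^2}\big)\quad\text{for all }\ff\in\cH(\Omega_0).
\]
In particular, on photoacoustic sources $\Lambda_a$ is injective and satisfies \eqref{stab}.
\item[(b)] Under the forward visibility condition, $\Lambda_a$ is injective and satisfies \eqref{stab} on all of $\cH(\Omega_0)$.
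\item[(c)] With no visibility assumption, if $f\in H_0^1(\Omega_0)$ and $\Lambda_a(f,-af)=0$, then $f=0$ on $\{x:\dist_U(x,\Gamma)<T\}$.
\end{enumerate}
\end{theorem}

The argument of \cite{Pa} is an argument for (b). Its matrix operator is elliptic only where both opposite rays are seen. It also differentiates solutions in time, which does not preserve the form $(f,-af)$. Yet it is (a) that matters for partial data. For example, if $\Omega$ is convex and transparent, a shortest path from $\Omega_0$ to any boundary point leaves $\Omega$ there, so forward visibility forces $\Gamma=\partial\Omega$.

Part (c) is sharp by finite speed of propagation. It answers the question about the optimal time raised after \cite[Theorem 2]{Pa}.

\section{Preliminaries and organization of the paper}

Functions are complex valued. Problem \eqref{PAT} defines a strongly continuous semigroup $\ff\mapsto\uu(t)=(u(t),u_t(t))$ on the energy space, and $\Lambda_a$ is bounded into $L^2((0,T)\times\Gamma)$. We put $D=-i\partial$ and $p=\tau^2-c^2|\xi|^2$, and write $H_p$ for the Hamilton field. Besides Theorem \ref{thm:T} and the basic pseudodifferential calculus, we use four standard facts.

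\medskip\noindent\emph{Finite speed.} Let $G$ be open and $c|\nabla\varphi|\le1$ on $G$. Suppose that a finite energy solution in $G$ has zero Cauchy data on $\{\varphi>0\}$, and zero Dirichlet data where $0<t<\varphi(x)$. Then it vanishes where $0<t<\varphi(x)$. The same holds backward in time.

\medskip\noindent\emph{The Dirichlet problem} \cite{LLT}. Let $\Omega$ be bounded and $h\in H^1((0,T)\times\partial\Omega)$, with $h|_{t=0}=0$. The solution outside $\Omega$ with zero Cauchy data and boundary value $h$ has energy at most $C\|h\|_{H^1}^2$ on $[0,T]$. We need this only when $\Omega_0=\Omega$.

\medskip\noindent\emph{H\"ormander's uniqueness theorem} \cite[Theorem 28.3.4]{Ho}. Let $v\in H^1$ solve $v_{tt}-c^2\Delta v+b(t,x)v_t=0$ near a point, with $b\in L^\infty$. Let $\psi$ be smooth and real, and suppose that at this point $\psi=0$, $p(d\psi)\ne0$, and $H_p^2\psi>0$ for all nonzero covectors with $p=0$. If $v=0$ in $\{\psi>0\}$, then $v=0$ near the point.

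\medskip\noindent\emph{Defect measures} \cite{G}. Let $u_k\rightharpoonup0$ in $H^1_{loc}$ of an open set. After passing to a subsequence, there is a measure $\mu\ge0$ on the cosphere bundle such that
\begin{equation}\label{mu}
\|Eu_k\|_{L^2}^2\longrightarrow\int|e|^2\,d\mu
\end{equation}
for every classical pseudodifferential operator $E$ of order one with compactly supported kernel and principal symbol $e$. We regard $\supp\mu$ as a conic set; it does not depend on coordinates. If $\square_au_k=0$, the choice $E=E'\square_a$ shows that $p=0$ on $\supp\mu$.

\medskip
Section \ref{sec:tools} contains everything common to the two geometries. Sections \ref{sec:transp} and \ref{sec:refl} finish the proof in each of them. Section \ref{sec:ex} is an example and is not used in the proof.

\section{First arrival and propagation along rays}\label{sec:tools}

\subsection{First arrival}

If $\ff=(f,-af)$, integration of \eqref{PAT} shows that $w(t)=\int_0^tu(s)\,ds$ satisfies
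\begin{equation}\label{w}
\square_aw=0,\qquad (w,w_t)|_{t=0}=(0,f).
\end{equation}
Unlike the wave in Example \ref{ex:1}, such a wave reaches every point as early as finite speed permits.

\begin{proposition}\label{prop:first}
Let $w\in C([0,T);H^1_{loc}(\cO))\cap C^1([0,T);L^2_{loc}(\cO))$ satisfy \eqref{w} in a domain $\cO$, with $S=\supp f$ a nonempty compact subset of $\cO$. If $w=0$ near $[0,T)\times\{x_0\}$, then $\dist_\cO(x_0,S)\ge T$.
\end{proposition}

\begin{proof}
Let $d_0=\dist_\cO(x_0,S)$, attained at $x_*\in S$. The hypothesis gives $d_0>0$. Suppose that $d_0<T$. Continue $w$ to $t<0$ by solving \eqref{w} backward, with zero Dirichlet data on $\partial\cO$. By finite speed, $w$ now vanishes near $(-d_0,T)\times\{x_0\}$. Theorem \ref{thm:T} gives
\[
w=0\quad\text{where}\quad\dist_\cO(x_0,x)-d_0<t<T-\dist_\cO(x_0,x).
\]
Near $(0,x_*)$ the second inequality holds automatically. To smooth the first, take a geodesic sphere of small radius $\delta$ about $x_*$, and let $x_1$ be a point of it closest to $x_0$. Then $\dist_\cO(x_0,x_1)=d_0-\delta$. The function $\phi=\dist_\cO(x_1,\cdot)-\delta$ is smooth near $x_*$, with $\phi(x_*)=0$ and $c|\nabla\phi|=1$, and it dominates $\dist_\cO(x_0,\cdot)-d_0$. Thus $w=0$ for $t>\phi(x)$ near $(0,x_*)$.

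Now discard the continuation and use the odd extension $v(t,x)=\operatorname{sgn}(t)\,w(|t|,x)$ instead. Since $w|_{t=0}=0$, both $v$ and $v_t$ are continuous across $t=0$. Hence, near $(0,x_*)$,
\[
v_{tt}-c^2\Delta v+\operatorname{sgn}(t)\,a\,v_t=0,\qquad v=0\quad\text{where }\phi(x)<|t|.
\]
Put $\psi=Mt^2-\phi(x)$. For $|t|<1/M$ we have $v=0$ in $\{\psi>0\}$. At $(0,x_*)$ we have $p(d\psi)=-1$, and on $p=0$,
\[
H_p^2\psi=8M\tau^2-H_p^2\phi\ge(8M-C)\tau^2>0
\]
for large $M$. By H\"ormander's theorem $v=0$ near $(0,x_*)$. So $f=v_t|_{t=0}$ vanishes near $x_*$, which contradicts $x_*\in S$.
\end{proof}

\subsection{Crossing a hypersurface}

Let $u_k$ solve \eqref{PAT} with data tending weakly to zero, and let $\mu$ be a defect measure of $u_k$ over $(0,T)\times U$. Call an arc of a null bicharacteristic \emph{quiet} if it is disjoint from $\supp\mu$.

We use coordinates $(r,y)\in[0,\ell]\times Y$, with dual variables $(\sigma,\eta)$, of two kinds. Either $(r,y)=(t-t_0,x)$, or $(r,x')$ are boundary normal coordinates in $\overline\Omega$ and $y=(t,x')$. In both cases $\square_a$ equals, up to sign,
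\[
P=D_r^2+bD_r-R,
\]
where $b$ is a smooth function and $R$ is a second order differential operator in $y$ with real principal symbol $\rho(r,y,\eta)$. A \emph{tangential operator} is a classical pseudodifferential operator in $y$, smooth in $r$, whose kernel has compact support in $Y\times Y$.

By the equation and the trace theorem, the traces $\nabla_{r,y}u_k|_{r=0}$ tend weakly to zero in $H^{-1/2}_{loc}(Y)$. A sequence $g_k$ with this property is \emph{negligible} at $(y_0,\eta_0)$ if $Qg_k\to0$ in $L^2$ for some tangential $Q$ of order zero that is elliptic there. The same then holds for every $Q$ with principal symbol supported near $(y_0,\eta_0)$, because tangential operators of order $-1$ are compact from $H^{-1/2}$ to $L^2$.

Suppose $\rho(0,y_0,\eta_0)>0$. Two null bicharacteristics $\beta_\pm$ start over this point, with $\sigma=\pm\sqrt\rho$, and both are transversal to $\{r=0\}$. Fix one of them and parametrize it by $r$. Assume that it stays in $\{y\in Y,\ \rho>0\}$ for $0\le r\le\ell$. Let $A_0$ be a first order tangential operator whose principal symbol is real, and equals $\sqrt\rho$ in a conic neighborhood $V$ of the projection of this curve to $(r,y,\eta)$.

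\begin{lemma}\label{lem:cross}
For the chosen sign, the following are equivalent:
\begin{enumerate}
\item[(i)] $\beta_\pm(r)\notin\supp\mu$ for some $r\in(0,\ell)$;
\item[(ii)] $\beta_\pm$ is quiet on $(0,\ell)$;
\item[(iii)] $(D_r\pm A_0)u_k|_{r=0}$ is negligible at $(y_0,\eta_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\beta_\pm$, and let $\alpha$ be the principal symbol of $\pm A_0$. Put $A=\pm A_0+A_1$ and $L=D_r-A+b$, where $A_1$ has order zero and principal symbol $\alpha_1$. Then
\[
L(D_r+A)-P=R-A^2+[D_r,A]+bA
\]
acts in $y$ only. In $V$ its symbol of order two vanishes, and $A_1$ contributes $-2\alpha\alpha_1$ to its symbol of order one. Since $\alpha\neq0$ there, we can choose $\alpha_1$ so that this operator has order zero in $V$, after shrinking $V$ slightly.

The projection of $\beta$ is an integral curve of $\partial_r-H_\alpha$. Let $q(r,y,\eta)$ be real, homogeneous of degree zero, constant along this field, equal to $1$ on the curve, and supported in a thin conic tube around it. Let $Q$ be a tangential operator with symbol $q$. Then $[L,Q]$ has order $-1$, so $v_k=Q(D_r+A)u_k$ satisfies
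\[
Lv_k=K_{-1}D_ru_k+K_0u_k
\]
with tangential operators $K_j$ of order $j$. Since $D_r^2u_k=Ru_k-bD_ru_k$, the right side tends weakly to zero in $H^1((0,\ell)\times Y)$, and hence strongly in $L^2$. As $\alpha$ is real, $A-A^*$ is bounded on $L^2$. The energy inequality for $L$ (Gronwall's lemma for $\|v_k(r)\|^2$; see \cite[\S23.1]{Ho}) therefore gives
\[
\|v_k(r)\|_{L^2(Y)}\le C\|v_k(r')\|_{L^2(Y)}+o(1),\qquad\text{uniformly in }r,r'\in[0,\ell].
\]
So for any real $0\ne\chi\in C_0^\infty((0,\ell))$, we have $v_k(0)\to0$ if and only if $\chi v_k\to0$ in $L^2$. By \eqref{mu}, this says
\begin{equation}\label{equiv}
v_k(0)\to0\ \text{ in }L^2(Y)\iff\int\chi^2q^2(\sigma+\alpha)^2\,d\mu=0 .
\end{equation}
To justify \eqref{mu} for $E=\chi Q(D_r+A)$, take a compactly supported cutoff $\zeta$ with $E=E\zeta$. Let $\Theta$ be an operator of order zero in all variables, whose symbol vanishes near $\eta=0$ and equals $\zeta$ on $p=0$. Then $(\zeta-\Theta)u_k\to0$ in $H^1$ by \eqref{mu}, while $E\Theta$ is pseudodifferential \cite[Theorem 18.1.35]{Ho}.

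On $\supp\mu\cap\supp q$ we have $\sigma^2=\alpha^2$, and the integrand in \eqref{equiv} vanishes where $\sigma=-\alpha$. Only a thin tube around $\beta$ contributes. If (i) holds, the integral is zero for suitably localized $\chi$ and $q$. This gives (iii), since $A_1u_k|_{r=0}\to0$ in $L^2$. If (iii) holds and the tube is thin, the integral is zero for every $\chi$, which gives (ii). Clearly (ii) implies (i).
\end{proof}

\begin{corollary}\label{cor}
An arc of a null bicharacteristic over $(0,T)\times U$ is quiet as soon as one of its points lies outside $\supp\mu$. Moreover, at a point $(y_0,\eta_0)$ with $\rho>0$, any two of the following statements imply all four:
\begin{itemize}
\item $\beta_+$ is quiet for small $r>0$;
\item $\beta_-$ is quiet for small $r>0$;
\item the normal derivative $D_ru_k|_{r=0}$ is negligible;
\item the tangential gradient $\nabla_yu_k|_{r=0}$ is negligible.
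\end{itemize}
\end{corollary}

\begin{proof}
For the first claim use $r=t-t_0$, where $\rho=c^2|\xi|^2>0$. The four statements say that the traces of $(D_r+A_0)u_k$, $(D_r-A_0)u_k$, $D_ru_k$ and $A_0u_k$ are negligible. Any two of these four sequences span the others.
\end{proof}

\subsection{Reduction of Theorem \ref{thm:main}}\label{sec:red}

We consider sequences $\ff_k=(f_{1,k},f_{2,k})\in\cH(\Omega)$ such that
\begin{equation}\label{seq}
\begin{gathered}
\ff_k\rightharpoonup0,\qquad\supp\ff_k\text{ lies within distance $o(1)$ of }\overline\Omega_0,\\
u_k\to0\text{ in }H^1((0,T')\times\Gamma)\text{ for every }T'<T.
\end{gathered}
\end{equation}
We pass to subsequences without comment. Sections \ref{sec:transp} and \ref{sec:refl} prove part (c) of the theorem and the following lemma.

\begin{lemma}\label{lem:seen}
Under \eqref{seq}, the null bicharacteristics over a seen ray are quiet for small $t>0$.
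\end{lemma}

Granting these two statements, we deduce (a) and (b).

\medskip\noindent\emph{Step 1: compactness.} Assume \eqref{seq}. Assume also either forward visibility, or visibility together with $f_{2,k}\to0$ in $L^2$. We claim that $\ff_k\to0$ strongly.

Apply Corollary \ref{cor} with $r=t$ at any covector over $\overline\Omega_0$. The curves $\beta_\pm$ lie over opposite rays. In the first case both are quiet, by Lemma \ref{lem:seen}. In the second, one is quiet and $D_tu_k|_{t=0}$ is negligible. In either case $f_{2,k}$ and $\nabla f_{1,k}$ are negligible at that covector. By a microlocal partition of unity they tend to zero in $L^2$ on a neighborhood of $\overline\Omega_0$, and this neighborhood contains their supports for large $k$.

\medskip\noindent\emph{Step 2: proof of (a).} If the estimate fails, there are unit vectors $\ff_k\in\cH(\Omega_0)$ for which its right side tends to zero. A weak limit $\ff$ satisfies $\Lambda_a\ff=0$ and $f_2=-af_1$. Visibility places every point of $\overline\Omega_0$ at distance less than $T$ from $\Gamma$, so $\ff=0$ by (c). Thus \eqref{seq} holds. By Rellich's theorem $f_{1,k}\to0$ in $L^2$, and hence $f_{2,k}\to0$ in $L^2$. Step 1 now contradicts $\|\ff_k\|=1$.

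\medskip\noindent\emph{Step 3: proof of (b).} Once injectivity is known, \eqref{stab} follows from Step 1 by the same contradiction. So let $\Lambda_a\ff=0$, and put
\[
X_\varepsilon=\operatorname{span}\{\uu(h):0\le h\le\varepsilon\}.
\]
Elements of $X_\varepsilon$ are supported within distance $\varepsilon$ of $\overline\Omega_0$, and their waves vanish on $(0,T-\varepsilon)\times\Gamma$. They also lie in $\cH(\Omega)$ for small $\varepsilon$. This is clear if $\Omega_0\Subset\Omega$. If $\Omega_0=\Omega$, the outward normal rays are seen, so \eqref{N} forces $\Gamma=\partial\Omega$, and then $u=0$ outside $\Omega$.

If every $X_\varepsilon$ had infinite dimension, we could choose orthonormal $\ff_k\in X_{1/k}$. They would satisfy \eqref{seq}, contradicting Step 1. So $\dim X_\varepsilon$ is finite for small $\varepsilon$. Being monotone, it is eventually constant as $\varepsilon\downarrow0$, and $X_\varepsilon=X_{2\varepsilon}=:X$ for some $\varepsilon>0$. This finite dimensional space is invariant under the semigroup.

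If $X\ne0$, it contains an eigenvector, which gives a solution $e^{\kappa t}g(x)$ with $g\ne0$ compactly supported in $U$. Then $c^2\Delta g=(\kappa^2+\kappa a)g$ in $\RR^n$, so $g\in H^2$ and $|\Delta g|\le C|g|$. The classical Carleman argument with a linear weight excludes this. For $g_s=e^{sx_1}g$ we have
\[
e^{sx_1}\Delta g=(\Delta+s^2)g_s-2s\,\partial_1g_s,\qquad\operatorname{Re}\big((\Delta+s^2)g_s,\partial_1g_s\big)_{L^2}=0 .
\]
Pairing with $\partial_1g_s$ and using Poincar\'e's inequality in $x_1$, we get
\[
2s\|\partial_1g_s\|^2\le C\|g_s\|\,\|\partial_1g_s\|\le C'\|\partial_1g_s\|^2 .
\]
For large $s$ this forces $g=0$. Hence $X=0$ and $\ff=0$.

\section{Transparent boundary (proof of Theorem \ref{thm:main}: part 1)}\label{sec:transp}

By \eqref{N}, a ray that meets $\Gamma$ at a time $0<t<T$ has stayed in $\overline\Omega$ until then. By strict convexity it crosses $\Gamma$ transversally and outward.

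\begin{proof}[Proof of Lemma \ref{lem:seen}]
Let a bicharacteristic $\beta$ over the ray cross $\Gamma$ at a time $0<t<T$. Let $\beta'$ be the other null bicharacteristic over the same boundary covector. It crosses $\Gamma$ inward, so at time $0$ it is not over $\overline\Omega_0$. The data $\ff_k$ thus vanish near its initial point for large $k$, and Corollary \ref{cor} with $r=t$ shows that $\beta'$ is quiet on $(0,T)$. At the crossing, the tangential gradient of $u_k$ is negligible by \eqref{seq}. Corollary \ref{cor} at the boundary now shows that $\beta$ is quiet near the crossing, and therefore on all of $(0,T)$.

It remains to consider, when $\Omega_0=\Omega$, a ray that starts at $z\in\Gamma$ and leaves $\overline\Omega$ at once. Take $\chi\in C_0^\infty(\Gamma)$ equal to $1$ near $z$. By finite speed, near $(0,z)$ and outside $\Omega$, $u_k$ agrees with the exterior solution having zero Cauchy data and boundary value $\chi u_k$. By \eqref{seq} and the estimate for the Dirichlet problem, it tends to zero in $H^1$ there. So the bicharacteristics over this ray are quiet for small $t>0$.
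\end{proof}

\begin{proof}[Proof of (c)]
We use a local form of the exterior domain of dependence argument of \cite{FPR,SU}. Let $w$ be as in \eqref{w}, so that $w=0$ on $(0,T)\times\Gamma$, and let $S=\supp f$. Suppose that $d_0=\dist(z,S)<T$ for some $z\in\Gamma$. Take a geodesic ball $B$ about $z$, of small radius $\delta\ne d_0$, with $\overline B\cap\partial\Omega\subset\Gamma$. We claim that
\begin{equation}\label{gap}
\dist(x,S)+\delta>d_0\quad\text{for all }x\in\partial B\setminus\Omega .
\end{equation}
Otherwise such an $x$ is an interior point of a shortest geodesic from $S$ to $z$. This geodesic stays in $\overline\Omega$ by \eqref{N}, so $x\in\Gamma$. But then it crosses $\Gamma$ outward at $x$, a contradiction.

By compactness, \eqref{gap} persists with $d_0$ replaced by some $T'\in(d_0,T)$. Put $G=B\setminus\overline\Omega$ and $\varphi=T'-\dist(\cdot,z)$. The Cauchy data of $w$ vanish in $G$. Its boundary values vanish for $0<t<\varphi$: on $\Gamma$ by assumption, and on $\partial B\setminus\Omega$ because there $\varphi=T'-\delta<\dist(\cdot,S)$. By finite speed, $w=0$ in $G$ for $0<t<\varphi$. Proposition \ref{prop:first}, with $\cO=\RR^n$, gives $\dist(x_0,S)\ge\varphi(x_0)$ for $x_0\in G$. Letting $x_0\to z$ yields $d_0\ge T'$, a contradiction.
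\end{proof}

\section{Partially reflecting boundary (proof of Theorem \ref{thm:main}: part 2)}\label{sec:refl}

\begin{proof}[Proof of Lemma \ref{lem:seen}]
Since $\lambda=0$ off $\Gamma$, \eqref{seq} gives
\[
\partial_\nu u_k=-\lambda\,\partial_tu_k\to0\quad\text{in }L^2((0,T')\times\partial\Omega)
\]
for every $T'<T$. So the normal derivative is negligible on the whole boundary. Let the ray meet the boundary at times $0<t_1<\dots<t_m<T$, the last time on $\Gamma$. At each $t_j$, the incoming and outgoing arcs of a broken bicharacteristic over the ray form a pair $\beta_\pm$.

At $t_m$ the tangential gradient is negligible too. By Corollary \ref{cor} the incoming arc is quiet, all the way back to the previous reflection. There the outgoing arc is quiet and the normal derivative is negligible, so the incoming arc is quiet as well. Repeating this step we reach the first arc.
\end{proof}

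\begin{proof}[Proof of (c)]
Let $w$ be as in \eqref{w}, with $f\ne0$, and let $z\in\Gamma$. Take a small ball $B$ about $z$ with $\overline B\cap\partial\Omega\subset\Gamma$. Both $w$ and $\partial_\nu w$ vanish on $(0,T)\times\Gamma$, so the extension of $w$ by zero solves \eqref{w} in $\cO=\Omega\cup B$. Proposition \ref{prop:first} gives $\dist_\cO(x_0,\supp f)\ge T$ for $x_0\in B\setminus\overline\Omega$. Letting $x_0\to z$, we obtain $\dist_\Omega(z,\supp f)\ge\dist_\cO(z,\supp f)\ge T$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Unboundedness of $\Omega$ was not used, so bounded cavities are covered as well.

\section{An example with returning rays}\label{sec:ex}

We show that without \eqref{N} the estimate \eqref{stab} can fail for photoacoustic sources, even though $\Gamma$ is strictly convex and the visibility condition holds. The reason is that waves reaching $\Gamma$ from its two sides can cancel.

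Let $n=3$, $c=1$, $a=0$, and write $x=r\omega$ with $|\omega|=1$. Form a domain $\Omega$ by removing from $\{r<3\}$ a smooth closed cavity that lies in $\{1\le r\le9/8,\ x_3>-1/2\}$ and whose boundary contains the hemisphere $\Gamma_1=\{r=1,\ x_3>0\}$. The set
\[
\Gamma=\Gamma_1\cup\{r=3,\ x_1^2+x_2^2>1/4\}
\]
is strictly convex. A chord of the large ball that meets $\{r<2\}$ either has an endpoint on $\Gamma$, or joins the two polar caps and so crosses $\Gamma_1$. Hence the visibility condition holds with $T=6$ for every $\Omega_0\Subset\Omega\cap\{r<2\}$.

Fix a smooth $\vartheta(\omega)\not\equiv0$ supported close to the north pole. Let $F$ range over the odd $H^1$ functions supported in $\{1/5\le|s|\le1/4\}$, and put $\ff=(\vartheta(\omega)F(r-1)/r,\,0)$. Choose $\Omega_0$ to contain all these supports. The wave front set of $\ff$ is radial, so the singularities of $u$ travel on lines through the origin close to the polar axis. They meet $\overline\Gamma$ only on $\Gamma_1$, at times $t\le1/4$. For $t<1/2$ the function
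\[
v=\vartheta(\omega)\,\frac{F(r-1-t)+F(r-1+t)}{2r}
\]
has the same Cauchy data as $u$, vanishes on $r=1$, and satisfies $\square_0v=-r^{-2}\Delta_\omega v\in H^1$. Thus $u-v\in H^2$ for $t<1/2$. It follows that $\Lambda_0\ff\in H^{3/2}((0,T)\times\Gamma)$ for every $F$. By the closed graph theorem and Rellich's theorem, $F\mapsto\Lambda_0\ff$ is compact into $H^1$. So \eqref{stab} fails on this infinite dimensional space.

\end{document}
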